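\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\CG}{C_{\rm G}}
\newcommand{\gG}{\gamma_{\rm G}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of Gaussian bounds and H\"older continuity for fundamental solutions to non-divergence form parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kusuoka proved that two-sided Gaussian bounds for a parabolic equation of non-divergence form persist when bounded measurable lower-order terms are added, and that the fundamental solution is then $(1-\varepsilon)$-H\"older continuous in the initial point. We give a short proof of this theorem. The Gaussian bounds follow from H\"older's inequality, applied to the Girsanov weight cut into pieces over geometrically shrinking time intervals. The regularity follows from the second derivative test and a telescoping sum. The proof needs no pinned diffusion, no coupled process and no estimate for the derivatives of a fundamental solution. It also removes the Sobolev condition on the leading coefficients and gives explicit constants in the Gaussian bounds.
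\end{abstract}

{\bf 2010 AMS Classification Numbers:} 35K10, 35B65, 60H30, 60J60.

\section{Introduction and main result}\label{sec:intro}

Let $a$, $b$ and $c$ be bounded Borel functions on $[0,\infty)\times\R^d$, with values in the symmetric $d\times d$ matrices, in $\R^d$ and in $\R$ respectively. Suppose that, for some $\Lambda\ge1$,
\begin{equation}\label{ell}
\Lambda^{-1}I\le a(t,x)\le\Lambda I .
\end{equation}
Put
\[
L^X_t:=\frac12\sum_{i,j=1}^d a_{ij}(t,x)\frac{\partial^2}{\partial x_i\partial x_j},\qquad
L_t:=L^X_t+\sum_{i=1}^d b_i(t,x)\frac{\partial}{\partial x_i}+c(t,x).
\]
Our subject is the fundamental solution $p(s,x;t,y)$ of the parabolic equation generated by $L_t$. Its definition is recalled in Section \ref{sec:rep}.

For equations of divergence form, ellipticity alone gives H\"older continuity and Gaussian bounds (Nash \cite{Na}, Aronson \cite{Ar}). In non-divergence form even a continuous $a$ may have singular transition probabilities (Fabes and Kenig \cite{FK}). Gaussian bounds for $L^X_t$ are known when $a$ is H\"older continuous (see \cite{Fr1}) and, more generally, when it has Dini mean oscillation in $x$ (see \cite{KLS}, and \cite{DKL} for recent direct proofs).

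Kusuoka \cite{Ku} takes the Gaussian bounds for $L^X_t$ as a hypothesis and deduces bounds and regularity for $p$. He writes $p$ as an expectation of the Girsanov weight with respect to a pinned diffusion, a representation which also appears in \cite{QZ}. He controls this expectation by an integral estimate for the logarithmic gradient of the unperturbed kernel, and he obtains the regularity from the reflection coupling of Lindvall and Rogers \cite{LR}. The representation was later applied to path-dependent drifts in \cite{Ku2} and \cite{TT}. In \cite{TT}, $a$ is H\"older continuous, so that a pointwise gradient bound for the unperturbed kernel is available. We show that no information on this gradient is needed.

We make two assumptions besides (\ref{ell}), both taken from \cite{Ku}. The first is that for each $R>0$ there is a continuous nondecreasing function $\rho_R$, with $\rho_R(0)=0$, such that
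\begin{equation}\label{cont}
\sup_{t\ge0}\max_{i,j}|a_{ij}(t,x)-a_{ij}(t,z)|\le\rho_R(|x-z|),\qquad x,z\in B(0;R).
\end{equation}
The second is that $a$ is the pointwise limit of symmetric matrix-valued functions $a^{(n)}\in C_b^{0,\infty}([0,\infty)\times\R^d)$ with the following properties. They satisfy (\ref{ell}) and (\ref{cont}) with the same $\Lambda$ and $\rho_R$, and the fundamental solutions $p^{X,(n)}$ for the operators $L^{X,(n)}_t:=\frac12\tr(a^{(n)}(t,\cdot)D^2)$ satisfy
\begin{equation}\label{gauss}
G^-(t-s,x-y)\le p^{X,(n)}(s,x;t,y)\le G^+(t-s,x-y)
\end{equation}
for all $n$, $0\le s<t$ and $x,y\in\R^d$. Here
\[
G^\pm(\tau,w):=\CG^\pm\,\tau^{-d/2}\exp\left(-\gG^\pm|w|^2/\tau\right)
\]
with positive constants $\CG^\pm$ and $\gG^\pm$. In \cite{Ku} it is assumed in addition that $a$ and the $a^{(n)}$ obey a bound
\begin{equation}\label{sob}
\sum_{i,j=1}^d\sup_{t\ge0}\int_{\R^d}|\partial_{x_j}a_{ij}(t,x)|^\theta e^{-m|x|}dx\le M
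\end{equation}
with $\theta\ge d$ and $\theta>2$. We do not assume this. The size of the lower-order terms is measured by
\[
K:=\Lambda\|b\|_\infty^2+\|c\|_\infty .
\]

\begin{thm}\label{main}
Assume (\ref{ell}), (\ref{cont}) and (\ref{gauss}). Then the fundamental solution exists for all $0\le s<t$, and it has a version with the following two properties.

{\rm (i)} For all $0\le s<t$ and $x,y\in\R^d$, with $\tau:=t-s$,
\[
\frac{(\CG^-)^2}{4^d\CG^+}\,\frac{e^{-3K\tau}}{\tau^{d/2}}\exp\left(-\frac{2\gG^-|x-y|^2}{\tau}\right)
\le p(s,x;t,y)\le
2^d\CG^+\,\frac{e^{6K\tau}}{\tau^{d/2}}\exp\left(-\frac{\gG^+|x-y|^2}{2\tau}\right).
\]

{\rm (ii)} For every $R>0$ and $\varepsilon\in(0,1)$ there is a constant $C$, depending only on $d$, $\varepsilon$, $R$, $\rho_R$, $\Lambda$, $K$ and $\CG^+$, such that
\[
|p(0,x;t,y)-p(0,z;t,y)|\le C\,t^{-(d+1-\varepsilon)/2}e^{Ct}|x-z|^{1-\varepsilon}
\]
for all $t>0$, $x\in B(0;R/2)$ and $y,z\in\R^d$.
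\end{thm}

This contains Theorem 1.1 of \cite{Ku}. Indeed, the power of $t$ in the H\"older estimate there is $t^{-d/2-1}$, and $t^{-(1-\varepsilon)/2}\le t^{-1}e^t$.\footnote{The lower bound in \cite{Ku} is printed with the factor $C_1e^{-C_1(t-s)}$. The two occurrences of $C_1$ have to be read as different constants, as they are in the proof given there. For $a=I$, $b=0$ and $c=-1$, a single constant would have to satisfy $1\le C_1\le(2\pi)^{-d/2}$.}
Moving the origin to $x$ and taking $R=1$, we also obtain the global version.

\begin{cor}
If, in Theorem \ref{main}, $\rho_R$ does not depend on $R$, then the estimate in {\rm (ii)} holds for all $x,y,z\in\R^d$ with one constant $C$.
\end{cor}

The main simplification is Lemma \ref{key}. It takes the place of Lemmas 3.1, 3.4 and 3.5 of \cite{Ku} (numbered as in the arXiv version), which are the reason for (\ref{sob}). Cut the time interval at the points $t-4^{-k}\tau$. The $k$th piece of the Girsanov weight lives on an interval of length comparable to $4^{-k}\tau$, so its moment of order $2^k$ is bounded uniformly in $k$. Prescribing the end point of the path costs a factor $2^{kd}$ for this piece, but in H\"older's inequality that factor appears only to the power $2^{-k}$. The choice of exponents is reminiscent of Moser's iteration; we have not found this argument in the literature.

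The other ingredients are known. The passage from negative moments to a lower bound by the Cauchy--Schwarz inequality is taken from \cite{Ku}. Lemma \ref{double} is a local form of a H\"older estimate of Porretta and Priola \cite{PP}. We prove it in full by the method of Ishii and Lions \cite{IL}, splitting off a constant part of $a$ as in \cite{PW} and \cite{PP}. This method is the analytic counterpart of the reflection coupling, as is explained in \cite{PP}. The telescoping sum in Section \ref{sec:x} is a discrete Duhamel formula. One could also deduce (ii) from (i) and the interior $W^{1,2}_p$ estimates (see \cite{Kr}), but we do not rely on them.

Section \ref{sec:rep} sets up the representation of $p$ and lists the classical facts that we quote. Section \ref{sec:est} contains the estimates behind (i), and Section \ref{sec:x} those behind (ii). The theorem is proved in Section \ref{sec:proof}.

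We write $B(x;r)$ for the open ball with center $x$ and radius $r$, $|A|$ for the Lebesgue measure of $A$, and $E[\,\cdot\,;F]$ for the expectation over an event $F$. The space $C_b^{0,\infty}$ consists of the functions which are bounded and continuous together with all their spatial derivatives.

\section{Probabilistic representation of the fundamental solution}\label{sec:rep}

Let $X$ be the coordinate process on $C([0,\infty);\R^d)$. Apart from standard stochastic calculus, we use three classical facts. All of them are qualitative.

\begin{itemize}
\item[(A)] {\it Well-posedness} \cite[Chapter 7]{SV}. Under (\ref{ell}) and (\ref{cont}), the martingale problem for $L^X_t$ starting from $(s,x)$ has a unique solution $P_{s,x}$, and these solutions form a measurable Markov family. The same is true when a bounded Borel drift is added.

\item[(B)] {\it Stability} \cite[Theorem 11.1.4]{SV}. Let $P^{(n)}_{s,x}$ solve the martingale problem for $L^{X,(n)}_t$. If $a$ is as in (A), the $a^{(n)}$ are uniformly bounded, and $\int_0^T\sup_{|x|\le R}|a^{(n)}-a|(t,x)\,dt\to0$ for all $T$ and $R$, then $P^{(n)}_{s,x}\to P_{s,x}$ weakly.

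\item[(C)] {\it Kolmogorov's equation} \cite[Chapter 5]{Fr2}. Let $a^{(n)}\in C_b^{0,\infty}$ satisfy (\ref{ell}), and let $g\in C_0^\infty(\R^d)$ and $h>0$. Then $u(r,x):=E^{(n)}_{r,x}[g(X_h)]$ is continuous for $0\le r\le h$. For $0\le r<h$ it is of class $C^{1,2}$ and satisfies $\partial_ru+L^{X,(n)}_ru=0$.
\end{itemize}

The hypothesis of (B) holds in our setting. For each $t$ the functions $a^{(n)}(t,\cdot)$ are equicontinuous on balls, so they converge locally uniformly, and bounded convergence applies to the integral in $t$. Now $p^{X,(n)}$ is the transition density of $P^{(n)}_{s,x}$. Integrating (\ref{gauss}) against nonnegative continuous functions with compact support and letting $n\to\infty$, we get
\begin{equation}\label{gaussX}
\int_AG^-(t-s,x-y)\,dy\le P_{s,x}(X_t\in A)\le\int_AG^+(t-s,x-y)\,dy
\end{equation}
for all Borel sets $A$.

Put $\sigma:=a^{1/2}$ and $\beta:=\sigma^{-1}b$, so that $|\beta|^2\le\Lambda\|b\|_\infty^2$. Under $P_{s,x}$ we have $dX_r=\sigma(r,X_r)dB_r$ with a Brownian motion $B$. For $s\le r\le r'$ let
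\[
\cE(r,r'):=\exp\left(\int_r^{r'}\langle\beta(v,X_v),dB_v\rangle+\int_r^{r'}\Big(c-\frac12|\beta|^2\Big)(v,X_v)\,dv\right),
\]
and for bounded Borel $f$ let
\[
T_{s,t}f(x):=E_{s,x}[\cE(s,t)f(X_t)],\qquad T^X_{s,t}f(x):=E_{s,x}[f(X_t)].
\]
By the Markov property, $T_{s,t}=T_{s,r}T_{r,t}$ and $T^X_{s,t}=T^X_{s,r}T^X_{r,t}$ for $s\le r\le t$. By (A) and the Girsanov and Feynman--Kac formulas, $T_{s,t}$ is the solution operator associated with $L_t$. In particular, It\^o's formula gives the weak form of the equation:
\[
T_{s,t}f=f+\int_s^tT_{s,r}L_rf\,dr,\qquad f\in C_0^\infty(\R^d).
\]
As in Sections 2 and 5 of \cite{Ku}, the fundamental solution is the kernel of this operator, that is, a measurable function $p$ such that
\begin{equation}\label{defp}
T_{s,t}f(x)=\int_{\R^d}p(s,x;t,y)f(y)\,dy .
\end{equation}
Its existence is part of what we prove. Since (\ref{defp}) determines $p$ only for almost every $y$, a version has to be chosen.

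\begin{rem}\rm
If the coefficients depend on time, the kernel of the forward problem $\partial_tu=L_tu$ with data at time $s$ is not (\ref{defp}) itself. It is $\hat p(0,x;t-s,y)$, where $\hat p$ is the kernel (\ref{defp}) for the reversed coefficients $(r,x)\mapsto(a,b,c)((t-r)\vee0,x)$. Reversal preserves (\ref{ell}), (\ref{cont}) and $K$. It turns (\ref{gauss}) for the forward kernels into (\ref{gauss}) for the transition densities on $[0,t-s]$. Our proof uses (\ref{gauss}) only within the time interval under consideration. Hence Theorem \ref{main} holds in either convention, with the same constants.
\end{rem}

\section{Estimates}\label{sec:est}

We begin with the usual moment bounds for the Girsanov weight.

\begin{lem}\label{mom}
For $s\le r\le r'$ and real $q$ with $|q|\ge1$,
\[
E_{s,x}[\cE(r,r')^q]\le e^{Kq^2(r'-r)},\qquad E_{s,x}[\cE(r,r')]\ge e^{-K(r'-r)}.
\]
\end{lem}

\begin{proof}
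We have
\[
\cE(r,r')^q=\exp\left(q\int_r^{r'}\langle\beta,dB\rangle-\frac{q^2}2\int_r^{r'}|\beta|^2dv\right)
\exp\left(\int_r^{r'}\Big(\frac{q^2-q}2|\beta|^2+qc\Big)dv\right).
\]
The first factor has mean one because $\beta$ is bounded. The integrand in the second factor is at most $Kq^2$ in absolute value.
\end{proof}

The next lemma is the core of the proof.

\begin{lem}\label{key}
Let $\tau=t-s>0$ and $|q|\ge1$. For every $x\in\R^d$ and every Borel set $A$ of finite measure,
\[
E_{s,x}[\cE(s,t)^q;\,X_t\in A]\le4^d\CG^+\,\tau^{-d/2}e^{3Kq^2\tau}|A| .
\]
\end{lem}

\begin{proof}
Put $D:=\CG^+\tau^{-d/2}e^{3Kq^2\tau}|A|$. Let $t_k:=t-4^{-k}\tau$ for $k\ge0$, and $\cE_k:=\cE(t_{k-1},t_k)$ for $k\ge1$. Since $t_k-t_{k-1}=3\cdot4^{-k}\tau$, Lemma \ref{mom} gives
\[
E_{s,x}\big[\cE_k^{2^kq}\big]\le e^{3Kq^2\tau}.
\]
The variable $\cE_k$ is determined by the path up to time $t_k$. By the Markov property and (\ref{gaussX}), the conditional probability of $\{X_t\in A\}$ given this path is at most $\CG^+(4^{-k}\tau)^{-d/2}|A|$. Hence
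\[
E_{s,x}\big[\cE_k^{2^kq};\,X_t\in A\big]\le2^{kd}D .
\]
Apply H\"older's inequality with the exponents $2,4,\dots,2^n,2^n$ to the product $\cE(s,t_n)^q=\cE_1^q\cdots\cE_n^q\cdot1$. As $\sum_{k\ge1}k2^{-k}=2$, we obtain
\[
E_{s,x}[\cE(s,t_n)^q;\,X_t\in A]\le\prod_{k=1}^n\big(2^{kd}D\big)^{2^{-k}}\le4^dD^{1-2^{-n}}.
\]
Let $n\to\infty$ and use Fatou's lemma.
\end{proof}

The perturbed and the unperturbed operators can now be compared.

\begin{prop}\label{comp}
Let $\tau=t-s>0$ and $0<|A|<\infty$, and put $\mu:=P_{s,x}(X_t\in A)/|A|$. Then
\[
\frac{\tau^{d/2}e^{-3K\tau}}{4^d\CG^+}\,\mu^2\le\frac{T_{s,t}\one_A(x)}{|A|}\le2^de^{6K\tau}\big(\CG^+\tau^{-d/2}\mu\big)^{1/2}.
\]
\end{prop}

\begin{proof}
Write $F:=\{X_t\in A\}$ and $\cE:=\cE(s,t)$, so that $T_{s,t}\one_A(x)=E_{s,x}[\cE;F]$. By the Cauchy--Schwarz inequality,
\[
P_{s,x}(F)^2\le E_{s,x}[\cE;F]\,E_{s,x}[\cE^{-1};F],\qquad
E_{s,x}[\cE;F]^2\le E_{s,x}[\cE^2;F]\,P_{s,x}(F).
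\]
Apply Lemma \ref{key} with $q=-1$ and with $q=2$.
\end{proof}

\section{The regularity in $x$}\label{sec:x}

Fix $R>0$ and $\varepsilon\in(0,1)$, and put $\alpha:=1-\varepsilon$. For a function $v$ on $\R^d$ let
\[
[v]:=\sup\left\{\frac{|v(x)-v(z)|}{|x-z|^\alpha}:\ x\in B(0;R/2),\ z\in\R^d,\ z\ne x\right\}.
\]
In this section $C$ denotes constants depending only on $d$, $\varepsilon$, $R$, $\rho_R$, $\Lambda$ and $K$. Our goal is the following smoothing estimate.

\begin{prop}\label{smooth}
For $0<h\le1$ and bounded Borel $g$, we have $[T_{0,h}g]\le Ch^{-\alpha/2}\|g\|_\infty$.
\end{prop}

We first prove it without lower-order terms.

\begin{lem}\label{double}
For $0<h\le1$ and bounded Borel $g$, we have $[T^X_{0,h}g]\le Ch^{-\alpha/2}\|g\|_\infty$.
\end{lem}

\begin{proof}
The assertion is a bound on the total variation distance between the laws of $X_h$ under $P_{0,x}$ and $P_{0,z}$. It therefore suffices to consider $g\in C_0^\infty(\R^d)$ with $|g|\le1$. By (B) we may replace $a$ by $a^{(n)}$, and we drop the index $n$. Then $u(r,x):=T^X_{r,h}g(x)$ satisfies $|u|\le1$, and (C) applies to it.

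Put $\lambda:=\Lambda^{-1}$ and $\ell:=R/4$. For a unit vector $e$ let
\[
S_e(r,x):=\big(a(r,x)-\lambda\,e\otimes e\big)^{1/2}.
\]
The square root is uniformly continuous on the compact set of symmetric matrices between $0$ and $\Lambda I$. By (\ref{cont}) there is thus $\delta_0\in(0,\ell]$, depending only on $d$, $\varepsilon$, $R$, $\rho_R$ and $\Lambda$, such that in the Hilbert--Schmidt norm
\begin{equation}\label{small}
\|S_e(r,x)-S_e(r,z)\|^2\le2\varepsilon\lambda
\end{equation}
for all $e$ and $r$, and all $x,z\in B(0;R)$ with $|x-z|\le\delta_0$. We take $\delta_0$ so small that also
\begin{equation}\label{small2}
\alpha\varepsilon\lambda\,\delta_0^{-2}>1+d\Lambda\ell^{-2}.
\end{equation}
Let $\delta:=\delta_0\sqrt h$, fix $x_0\in B(0;R/2)$, and define on $[0,h]\times\R^d\times\R^d$
\[
\Phi(r,x,z):=u(r,x)-u(r,z)-\frac{2|x-z|^\alpha}{\delta^\alpha}-\frac{2r}h-\frac{2|x-x_0|^2}{\ell^2}.
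\]
It is enough to show that $\Phi\le0$. Taking $r=0$ and $x=x_0$, and repeating the argument for $-g$, we then get the lemma with $C=2\delta_0^{-\alpha}$.

Suppose that $\Phi$ is positive somewhere. Since $\Phi\to-\infty$ at infinity, it has a positive maximum at some point $(r,x,z)$. As $|u|\le1$, this point satisfies
\[
r<h,\qquad|x-x_0|<\ell,\qquad0<|x-z|<\delta .
\]
In particular $x,z\in B(0;R)$. Put $U:=D^2u(r,x)$ and $V:=D^2u(r,z)$. At the maximum $\partial_r\Phi\le0$, so the equation in (C) gives
\begin{equation}\label{first}
\tr(a(r,x)U)-\tr(a(r,z)V)\ge-4/h .
\end{equation}

Let $e:=(x-z)/|x-z|$. The Hessian of $w\mapsto2|w|^\alpha/\delta^\alpha$ at $x-z$ is $\kappa\,(I-(1+\varepsilon)e\otimes e)$, where
\[
\kappa:=2\alpha\delta^{-\alpha}|x-z|^{\alpha-2}\ge2\alpha\delta^{-2}.
\]
The second derivative of $\Phi(r,\cdot,\cdot)$ in any direction $(\xi,\eta)$ is nonpositive, that is,
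\begin{equation}\label{second}
\langle U\xi,\xi\rangle-\langle V\eta,\eta\rangle\le\kappa\big(|\xi-\eta|^2-(1+\varepsilon)\langle e,\xi-\eta\rangle^2\big)+4\ell^{-2}|\xi|^2 .
\end{equation}
We use $d+1$ directions. Let $\xi_0=-\eta_0=\sqrt\lambda\,e$. For $1\le i\le d$ let $\xi_i$ and $\eta_i$ be the $i$th columns of $S_e(r,x)$ and $S_e(r,z)$. Then
\[
\sum_{i=0}^d\xi_i\otimes\xi_i=a(r,x),\qquad\sum_{i=0}^d\eta_i\otimes\eta_i=a(r,z).
\]
The bracket in (\ref{second}) equals $-4\varepsilon\lambda$ for $i=0$. By (\ref{small}), its sum over $1\le i\le d$ is at most $2\varepsilon\lambda$. Summing (\ref{second}) over $i$, and using $h\le1$ and (\ref{small2}), we find
\[
\tr(a(r,x)U)-\tr(a(r,z)V)\le-2\varepsilon\lambda\kappa+4d\Lambda\ell^{-2}
\le\frac4h\big(-\alpha\varepsilon\lambda\,\delta_0^{-2}+d\Lambda\ell^{-2}\big)<-\frac4h .
\]
This contradicts (\ref{first}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
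Let $0\le r\le r'\le1$. By Lemma \ref{mom},
\[
E_{r,x}\big[(\cE(r,r')-1)^2\big]\le e^{4K(r'-r)}-2e^{-K(r'-r)}+1\le C(r'-r).
\]
Hence, for the operator norm on bounded Borel functions,
\begin{equation}\label{close}
\|T_{r,r'}-T^X_{r,r'}\|\le C\sqrt{r'-r},\qquad\|T_{r,r'}\|\le e^K .
\end{equation}
Put $h_k:=4^{-k}h$ and $v_k:=T^X_{0,h_k}T_{h_k,h}\,g$. Then $v_0=T^X_{0,h}g$. By (\ref{close}),
\[
T_{0,h}g-v_k=(T_{0,h_k}-T^X_{0,h_k})T_{h_k,h}\,g\longrightarrow0
\]
uniformly as $k\to\infty$. Moreover, for $k\ge1$,
\[
v_k-v_{k-1}=T^X_{0,h_k}\big(T_{h_k,h_{k-1}}-T^X_{h_k,h_{k-1}}\big)T_{h_{k-1},h}\,g .
\]
Lemma \ref{double} and (\ref{close}) give $[v_0]\le Ch^{-\alpha/2}\|g\|_\infty$ and
\[
[v_k-v_{k-1}]\le Ch_k^{-\alpha/2}h_k^{1/2}\|g\|_\infty\le C2^{-k\varepsilon}\|g\|_\infty .
\]
Summing over $k$ proves the proposition.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

By Lemma \ref{key} with $q=1$, the finite measure $A\mapsto T_{s,t}\one_A(x)$ is absolutely continuous. Let $f_{k,y}:=\one_{B(y;1/k)}/|B(y;1/k)|$ and define the measurable function
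\[
p(s,x;t,y):=\limsup_{k\to\infty}T_{s,t}f_{k,y}(x).
\]
By Lebesgue's differentiation theorem $p$ satisfies (\ref{defp}), so it is a fundamental solution. It agrees with the version continuous in $y$ whenever there is one.

To prove (i), take $A=B(y;1/k)$ in Proposition \ref{comp}. By (\ref{gaussX}), the number $\mu$ lies between the averages of $G^-(\tau,x-\cdot)$ and $G^+(\tau,x-\cdot)$ over this ball. Letting $k\to\infty$, we obtain
\[
\frac{\tau^{d/2}e^{-3K\tau}}{4^d\CG^+}\,G^-(\tau,x-y)^2\le p(s,x;t,y)\le2^de^{6K\tau}\big(\CG^+\tau^{-d/2}G^+(\tau,x-y)\big)^{1/2},
\]
which is (i).

To prove (ii), let $h:=\min\{t/2,1\}$ and write $T_{0,t}f_{k,y}=T_{0,h}T_{h,t}f_{k,y}$. Lemma \ref{key} with $q=1$ gives
\[
\|T_{h,t}f_{k,y}\|_\infty\le4^d\CG^+(t/2)^{-d/2}e^{3Kt},
\]
and we have $h^{-\alpha/2}\le2t^{-\alpha/2}e^t$. By Proposition \ref{smooth}, for $x\in B(0;R/2)$ and $z\in\R^d$,
\[
|T_{0,t}f_{k,y}(x)-T_{0,t}f_{k,y}(z)|\le C\,t^{-(d+\alpha)/2}e^{(3K+1)t}|x-z|^\alpha ,
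\]
where $C$ depends only on $d$, $\varepsilon$, $R$, $\rho_R$, $\Lambda$, $K$ and $\CG^+$. This bound is uniform in $k$ and $y$, so it passes to the upper limits which define $p(0,x;t,y)$ and $p(0,z;t,y)$. This proves (ii) and completes the proof of Theorem \ref{main}. \qed

\end{document}
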